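\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{co}[te]{Corollary}
\newtheorem{prop}[te]{Proposition}
\newtheorem{qu}[te]{Question}
\newtheorem{lemme}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[te]{Remark}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Z}{\mathbb{Z}}

\title{Acylindrical hyperbolicity and existential theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group generated by a subgroup $H$ and finitely many further elements. We show that $G$ is acylindrically hyperbolic as soon as $H$ is acylindrically hyperbolic and existentially closed in $G$. This removes the hypotheses of finite presentability and equational Noetherianity from theorems of Andr\'e. We also answer a question of Osin for a large class of groups. For instance, suppose that two finitely generated groups have the same existential theory, and that one of them embeds in a right-angled Artin group, in a Torelli group, or in the fundamental group of a compact orientable $3$-manifold. Then either both are acylindrically hyperbolic or neither is.
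\end{abstract}

\maketitle

\section{Introduction}

A group is acylindrically hyperbolic if it has a non-elementary acylindrical action on a hyperbolic space \cite{Osi16}. This form of negative curvature is shared by non-elementary hyperbolic and relatively hyperbolic groups, by most mapping class groups and $3$-manifold groups, and by non-cyclic directly indecomposable right-angled Artin groups. Among finitely generated groups, hyperbolicity is determined by the first-order theory, by work of Sela \cite{Sel09} in the torsion-free case and of Andr\'e \cite{And18} in general. Osin asked whether the same holds for acylindrical hyperbolicity (see \cite[Question 1.1]{And20} and \cite[Question 10.3]{AF22}).

\begin{qu}\label{osin}
Let $G$ and $H$ be elementarily equivalent finitely generated groups. If $H$ is acylindrically hyperbolic, must $G$ be acylindrically hyperbolic?
\end{qu}

Coulon, Fournier-Facio and Ho \cite{CFH25} showed that sentences with two blocks of quantifiers are not enough: they built a Tarski monster $\Gamma$ with the same $\forall\exists$-theory as $\Gamma\ast\Z$. The main positive result is due to Andr\'e \cite{And20}. Recall that a subgroup $H$ of $G$ is \emph{existentially closed} if every finite system of equations and inequations with constants in $H$ that can be solved in $G$ can be solved in $H$. Andr\'e proved that acylindrical hyperbolicity passes from such a subgroup $H$ to $G$ in two situations: when $G$ is finitely presented, and when $G$ is finitely generated and $H$ is equationally Noetherian. Our first theorem removes both hypotheses, and only asks for finite generation relative to $H$.

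\begin{te}\label{main}
Let $G$ be a group generated by a subgroup $H$ together with a finite set. If $H$ is acylindrically hyperbolic and existentially closed in $G$, then $G$ is acylindrically hyperbolic.
\end{te}

\begin{rque}
The theorem applies to every finitely generated group $G$, but $G$ and $H$ may also be uncountable. The finite set cannot be replaced with a countable one: every countable acylindrically hyperbolic group has a countable elementary extension that is not acylindrically hyperbolic (see Section \ref{counter}).
\end{rque}

When $G$ is finitely generated, existential closedness can be weakened to a condition on one element. A group \emph{satisfies a law} if some non-trivial word vanishes identically on it.

\begin{te}\label{one}
Let $H$ be a group acting acylindrically on a hyperbolic space, and let $h\in H$ be loxodromic. Let $G$ be a finitely generated group that satisfies no law. Suppose that there is $g\in G$ such that every existential formula without parameters satisfied by $g$ in $G$ is satisfied by $h$ in $H$. Then $G$ is acylindrically hyperbolic.
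\end{te}

In particular, the answer to Question \ref{osin} is positive if some loxodromic element of $H$ has an isolated type, since this type is then realised in $G$.

\smallskip

Two groups are \emph{existentially equivalent} if the same existential sentences hold in both. The next statement was obtained in \cite{And20} for finitely presented $G$. For finitely generated $G$, it was obtained there only for mapping class groups, using their equational Noetherianity.

\begin{co}\label{cohopf}
Let $H$ be the mapping class group of a closed orientable surface of genus at least $4$, or $\mathrm{Out}(F_n)$ or $\mathrm{Aut}(F_n)$ with $n\geq 3$, or the Higman group. Every finitely generated group $G$ that is existentially equivalent to $H$ is acylindrically hyperbolic.
\end{co}

This corollary relies on the scarcity of endomorphisms of $H$. Our remaining results need no such rigidity. By a \emph{surface} we mean a connected orientable surface $\Sigma$ of finite type, without boundary and with negative Euler characteristic. We write $\Mod(\Sigma)[3]$ for the kernel of the action of the mapping class group on $H_1(\Sigma;\Z/3\Z)$. We say that a countable group $K$ is \emph{built from} subgroups $P_1,\ldots,P_k$ in either of the following cases:
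\begin{itemize}
\item $K$ is hyperbolic relative to $P_1,\ldots,P_k$;
\item $K$ is the fundamental group of a finite graph of groups with vertex groups $P_1,\ldots,P_k$, and acts acylindrically on the Bass--Serre tree.
\end{itemize}

\begin{de}\label{class}
Let $\mathcal{C}$ be the smallest class of countable groups with the following properties.
\begin{enumerate}
\item It contains $\Mod(\Sigma)[3]$ for every surface $\Sigma$.
\item It contains $K$ if there is a morphism from $K$ to a finite direct product of groups of $\mathcal{C}$ whose kernel satisfies a law.
\item It contains every group built from groups of $\mathcal{C}$.
\end{enumerate}
\end{de}

Thus $\mathcal{C}$ is closed under subgroups and under finite direct and free products, and it contains all countable solvable groups and all hyperbolic groups. It contains the Torelli groups. We check in Section \ref{applications} that it also contains the right-angled Artin groups and the fundamental groups of compact orientable $3$-manifolds.

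\begin{te}\label{invariance}
Let $G$ and $H$ be existentially equivalent groups, at least one of which belongs to $\mathcal{C}$. If $H$ is acylindrically hyperbolic and $G$ is finitely generated, then $G$ is acylindrically hyperbolic.
\end{te}

Hence Question \ref{osin} has a positive answer whenever one of the two groups lies in $\mathcal{C}$, and existential sentences suffice in this case. For arbitrary peripheral or vertex groups, there is only one possible obstruction.

\begin{te}\label{relative}
Let $H$ be an acylindrically hyperbolic group built from $P_1,\ldots,P_k$. Suppose that no $P_j$ is existentially equivalent to $H$. Then every finitely generated group that is existentially equivalent to $H$ is acylindrically hyperbolic.
\end{te}

Some hypothesis is needed in the last two theorems, since Thompson's group $V$ is existentially equivalent to $V\ast\Z$. This example is discussed in Section \ref{counter}, where it replaces an incorrect example from \cite{And20}. We do not settle Question \ref{osin} in general.

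\smallskip

The proof of Theorem \ref{main} follows the plan of \cite{And20}, which rests on the work of Groves and Hull \cite{GH19}. One passes to a limit action, either on a hyperbolic space or on a real tree, and in the second case one applies the Rips machine and a criterion of Minasyan and Osin \cite{MO15}. In \cite{And20}, the finiteness hypotheses serve to produce morphisms from $G$ to $H$. We embed $G$ in an ultrapower of $H$ instead. We then use the relative form of Guirardel's structure theorem \cite{Gui08}, and we verify the criterion of \cite{MO15} directly on the tree. Theorem \ref{invariance} is proved by an induction in which $G$ and $H$ play complementary roles: the finite generation of $G$ is used for actions on hyperbolic spaces, and the acylindrical hyperbolicity of $H$ is used for direct products.

\section{Acylindrically hyperbolic groups and ultrapowers}

Hyperbolic spaces are assumed to be geodesic. Such a space is \emph{$\delta$-hyperbolic} if any two points of a geodesic triangle with the same image in the comparison tripod are at distance at most $\delta$. We write $(y|z)_x$ for the Gromov product, and $[g,h]=g^{-1}h^{-1}gh$.

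\begin{de}[\cite{Bow08}]
An isometric action of a group $K$ on a metric space is \emph{acylindrical} if, for each $\varepsilon\geq 0$, there are $R$ and $N$ with the following property: given two points at distance at least $R$, at most $N$ elements of $K$ move both of them by at most $\varepsilon$.
\end{de}

By \cite[Theorem 1.1]{Osi16}, a group acting acylindrically on a hyperbolic space has bounded orbits, or is virtually cyclic, or contains infinitely many pairwise independent loxodromic elements. In the last case the action is \emph{non-elementary} and the group is \emph{acylindrically hyperbolic}. Such a group contains a non-abelian free group, so it satisfies no law.

We use two elementary facts freely. First, the property of satisfying some law passes to subgroups, ultrapowers and extensions. Second, if $F$ is a finite normal subgroup of $G$ and $G/F$ is acylindrically hyperbolic, then so is $G$.

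\begin{lemme}\label{product}
Let $H$ be an acylindrically hyperbolic group, and let $f:H\rightarrow Q_1\times\cdots\times Q_k$ be a morphism whose kernel satisfies a law. Then one of the coordinates of $f$ has finite kernel.
\end{lemme}

\begin{proof}
Fix a non-elementary acylindrical action of $H$. Every infinite normal subgroup acts non-elementarily \cite[Section 7]{Osi16}, so $\ker f$ is finite. It remains to see that two infinite normal subgroups $N_1$ and $N_2$ have infinite intersection. Choose independent loxodromic elements $a\in N_1$ and $b\in N_2$. For large $n$, the elements $a^n$ and $b^n$ freely generate a free group, so $[a^n,b^n]$ is an element of infinite order in $N_1\cap N_2$.
\end{proof}

Given an ultrafilter $\omega$ on a set $\Omega$, we denote by $H^\omega$ the ultrapower of $H$. Its elements are written $g=(g_i)_{i\in\Omega}$, and $H$ is identified with the diagonal subgroup. The following lemma is standard.

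\begin{lemme}\label{ultra}
Let $G$ and $H$ be groups, let $A$ be a subset of $G$, and let $\alpha:A\rightarrow H$ be a map. The following are equivalent.
\begin{enumerate}
\item Every existential formula satisfied in $G$ by a tuple $\mathbf{a}$ of elements of $A$ is satisfied in $H$ by $\alpha(\mathbf{a})$.
\item The map $\alpha$ extends to an embedding of $G$ into an ultrapower of $H$.
\end{enumerate}
\end{lemme}

\begin{proof}
By \L o\'s's theorem, (2) implies (1). Assume (1), and let $\Omega$ be the set of finite subsets of $G$. For $F\in\Omega$, consider the existential formula which says that there are distinct elements $(x_g)_{g\in F}$ with $x_gx_h=x_{gh}$ whenever $g,h,gh\in F$, and with $x_a=a$ for $a\in F\cap A$. It holds in $G$. Hence there is an injective map $f_F:F\rightarrow H$ which respects the products defined in $F$ and agrees with $\alpha$ on $F\cap A$. Extend $f_F$ arbitrarily to $G$. Let $\omega$ be an ultrafilter containing $\{F\in\Omega \mid g\in F\}$ for every $g\in G$. Then $g\mapsto (f_F(g))_{F\in\Omega}$ is the required embedding.
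\end{proof}

We will need two results on splittings. A subgroup $C$ of $G$ is \emph{weakly malnormal} if $C\cap gCg^{-1}$ is finite for some $g\in G$.

\begin{te}[{\cite[Corollaries 2.2 and 2.3]{MO15}}]\label{MO}
Suppose that $G$ splits over a weakly malnormal subgroup, either as a non-trivial amalgam or as a non-ascending HNN extension. Then $G$ is virtually cyclic or acylindrically hyperbolic.
\end{te}

Let $G$ act on a real tree $T$. Arcs and tripods are always non-degenerate, and $G(I)$ denotes the pointwise stabiliser of $I\subset T$. An arc $I$ is \emph{unstable} if it contains an arc $J$ with $G(J)\neq G(I)$, and \emph{stable} otherwise. Suppose that $G$ is generated by a finite set together with a subgroup that fixes a point. If $G$ fixes no point, then it contains a hyperbolic element and has a unique minimal invariant subtree \cite[Section 1]{Gui08}.

A \emph{transverse covering} of $T$ is a $G$-invariant family $\mathcal{Y}$ of closed non-degenerate subtrees, any two of which share at most one point, such that every arc is covered by finitely many of them. We write $G_Y$ for the setwise stabiliser of $Y\in\mathcal{Y}$. The \emph{skeleton} of $\mathcal{Y}$ is a bipartite simplicial tree. Its vertices are the members $Y$ of $\mathcal{Y}$ and the points $x$ that lie in at least two members, and there is an edge $(x,Y)$ when $x\in Y$. If $G$ acts minimally on $T$, then it acts minimally on the skeleton \cite[Lemma 4.9]{Gui04}.

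\begin{te}[{\cite[Theorem 5.1]{Gui08}}]\label{Gui}
Let $G$ act minimally and non-trivially on a real tree $T$. Suppose that $G$ is generated by a finite set together with a subgroup that fixes a point of $T$, and that the stabilisers of unstable arcs are finite of bounded order. Then either $G$ splits non-trivially over the stabiliser of an unstable arc or of an infinite tripod, or $T$ has a transverse covering in which each member $Y$ is of one of the following types:
\begin{enumerate}
\item a simplicial tree on which $G_Y$ acts simplicially;
\item a line;
\item a tree of Seifert type: modulo its kernel, the action of $G_Y$ on $Y$ is dual to an arational measured foliation on a compact $2$-orbifold.
\end{enumerate}
\end{te}

This is a special case of the relative statement in \cite{Gui08}: the bound on the orders implies both the ascending chain condition and the conditions on unstable arcs required there. In type (3), the orbifold group fixes no point of $Y$ and acts with finite arc stabilisers.

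\section{Proof of Theorems \ref{main} and \ref{one}}\label{proofs}

Throughout this section, a group $K$ acts acylindrically on a $\delta$-hyperbolic space $(X,d)$, and $G$ is a subgroup of an ultrapower $K^\omega$. For a family $o=(o_i)$ of points of $X$, let $X_\omega(o)$ be the ultralimit of the pointed spaces $(X,d,o_i)$. It is a geodesic hyperbolic space. The first lemma is the argument of \cite[Proposition 6.1]{GH19}.

\begin{lemme}\label{unscaled}
If $\lim_\omega d(o_i,g_io_i)$ is finite for every $g\in G$, then $G$ acts acylindrically on $X_\omega(o)$.
\end{lemme}

\begin{proof}
Given $\varepsilon$, let $R$ and $N$ be the acylindricity constants of $X$ for $\varepsilon+1$. Suppose that $N+1$ distinct elements of $G$ move two points $x,y\in X_\omega(o)$ by at most $\varepsilon$, where $x$ and $y$ are at distance at least $R+1$. Then, $\omega$-almost surely, $d(x_i,y_i)\geq R$, and the $i$-th coordinates of these elements are distinct and move $x_i$ and $y_i$ by at most $\varepsilon+1$. This is impossible.
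\end{proof}

Now let $(\lambda_i)$ be positive numbers with $\lim_\omega\lambda_i=\infty$. The ultralimit $T$ of the spaces $(X,d/\lambda_i,o_i)$ is a real tree. In the next two statements we assume that $\lim_\omega d(o_i,g_io_i)/\lambda_i$ is finite for every $g\in G$, so that $G$ acts on $T$. Estimates of the following kind are classical, and are proved in \cite{GH19} for finitely generated limit groups. We include a proof because $G$ need not be finitely generated.

\begin{lemme}\label{stab}
There is an integer $N$ with the following properties.
\begin{enumerate}
\item For every arc $I\subset T$, the set $\{[g,h]\mid g,h\in G(I)\}$ has at most $N$ elements. In particular, $G(I)$ satisfies the law $[u^{N!},v]=1$.
\item The pointwise stabiliser of a tripod has order at most $N$.
\item The stabiliser of an unstable arc has order at most $N^2$.
\end{enumerate}
\end{lemme}

\begin{proof}
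Let $R$ and $N$ be the acylindricity constants of $X$ for $\varepsilon=8\delta$. We begin with an observation in $X$. Let $\gamma:[0,\ell]\rightarrow X$ be a geodesic from $x$ to $y$, and let $g$ be an isometry that moves $x$ and $y$ by at most $D$. Put $\tau_g=\ell-d(gx,y)$, so that $|\tau_g|\leq D$. Then
\begin{equation}\label{shift}
d\bigl(g\gamma(t),\gamma(t+\tau_g)\bigr)\leq 2\delta\qquad\text{for } D\leq t\leq \ell-D.
\end{equation}
Indeed, let $q$ be the point at distance $t$ from $gx$ on a geodesic $[gx,y]$. Since $(gy|y)_{gx}\geq \ell-D$, the point $q$ is $\delta$-close to $g\gamma(t)$. Since $(x|gx)_y\geq d(gx,y)-D$, it is also $\delta$-close to $\gamma(t+\tau_g)$.

To prove (1) and (2), it is enough to consider finitely many elements of the stabiliser at a time. We represent the endpoints of the arc or tripod by families of points of $X$. We then work at an index $i$ in a suitable set of $\omega$, and drop $i$ from the notation. Let $D$ be the largest displacement of an endpoint by one of the chosen elements. The ratio $D/\lambda_i$ tends to $0$ along $\omega$.

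\smallskip

(1) Let $x,y$ be the endpoints and let $\gamma$ be as above. Almost surely $\ell-4D\geq R$. Let $g,h$ be two of the chosen elements, and let $2D\leq t\leq\ell-2D$. By \eqref{shift}, both $gh\gamma(t)$ and $hg\gamma(t)$ are $4\delta$-close to $\gamma(t+\tau_g+\tau_h)$. Hence $[g,h]$ moves $\gamma(2D)$ and $\gamma(\ell-2D)$ by at most $8\delta$, and there are at most $N$ such commutators. It follows that centralisers in $G(I)$ have index at most $N$, which gives the law.

\smallskip

(2) Let $x,y,z$ be the endpoints, and complete $\gamma$ to a geodesic triangle. Almost surely, $\ell-2D\geq R$ and the three Gromov products of this triangle exceed $D$. Put $p=(y|z)_x$. The point $\gamma(p)$ is $\delta$-close to a point of $[x,z]$ and to a point of $[y,z]$, each at distance more than $D$ from the ends of its side. Let $g$ be one of the chosen elements. Applying \eqref{shift} to the three sides, we see that $\gamma(p+\tau_g)$ is $5\delta$-close to both $[x,z]$ and $[y,z]$.

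By the triangle inequality, $d(\gamma(t),[x,z])\leq 5\delta$ implies $t\leq p+5\delta$, and $d(\gamma(t),[y,z])\leq 5\delta$ implies $t\geq p-5\delta$. Hence $|\tau_g|\leq 5\delta$. By \eqref{shift}, $g$ moves $\gamma(D)$ and $\gamma(\ell-D)$ by at most $7\delta$. There are at most $N$ such elements.

\smallskip

(3) Let $J\subset I$ be arcs and let $g\in G(J)\setminus G(I)$. By (1) applied to $J$, the centraliser $Z$ of $g$ in $G(I)$ has index at most $N$ in $G(I)$. It fixes $I\cup gI$ pointwise. Since $g$ fixes a subarc of $I$ but not all of $I$, the set $I\cup gI$ contains a tripod. Thus $|Z|\leq N$ by (2).
\end{proof}

\begin{prop}\label{tree}
Let $T_0\subset T$ be a non-degenerate invariant subtree on which $G$ acts minimally. Suppose that $G$ is generated by a finite set together with a subgroup that fixes a point of $T_0$. Then $G$ satisfies a law or is acylindrically hyperbolic.
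\end{prop}

\begin{proof}
Suppose first that a subgroup $G'$ of index at most $2$ fixes an end of $T_0$. Every element of $[G',G']$ fixes a ray towards this end, so any two of them fix a common arc. By Lemma \ref{stab}(1), the group $[G',G']$ satisfies a law, and hence so does $G$.

From now on we assume that $T_0$ is not a line and that $G$ fixes no end. Then $T_0$ contains a tripod, and some commutator of $G$ is hyperbolic \cite[Section 2]{CM87}.

\smallskip

\emph{Claim: the stabiliser of any arc $I\subset T_0$ is weakly malnormal.} Otherwise, $G(I)\cap G(gI)$ is infinite for every $g\in G$. This group fixes the convex hull of $I\cup gI$. By Lemma \ref{stab}(2) and (3), this hull is an arc and is stable. Therefore $G(I)=G(gI)$ for all $g$, that is, $G(I)$ is normal. By minimality, the infinite group $G(I)$ fixes $T_0$ pointwise, which contradicts Lemma \ref{stab}(2). This proves the claim. It follows that any subgroup having a finite-index subgroup that fixes an arc of $T_0$ is weakly malnormal.

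\smallskip

It is now enough to find a non-trivial splitting of $G$ over a weakly malnormal subgroup $C$ that fixes a point of $T_0$. Such a splitting is not an ascending HNN extension, because otherwise every commutator would lie in a conjugate of $C$ and would be elliptic. So Theorem \ref{MO} applies to it.

By Lemma \ref{stab}(3), we can use Theorem \ref{Gui}. In its first alternative, $G$ splits over a finite group and we are done. In the second, we obtain a transverse covering $\mathcal{Y}$ of $T_0$. After replacing the simplicial members by their edges, we may assume that every member is an arc, a line, or a tree of Seifert type that contains a tripod.

If $\mathcal{Y}=\{T_0\}$, then $T_0$ is of Seifert type, and the kernel of the action is finite by Lemma \ref{stab}(2). The fundamental group of a compact $2$-orbifold is virtually abelian or non-elementary hyperbolic, so the conclusion holds.

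Otherwise, the skeleton of $\mathcal{Y}$ has an edge $(x,Y)$. Since the action on the skeleton is minimal, $G$ splits non-trivially over the stabiliser $C$ of this edge, which is the stabiliser of $x$ in $G_Y$. If $Y$ is an arc or a line, a subgroup of index at most $2$ in $C$ fixes $Y$ pointwise, so $C$ is weakly malnormal by the claim. In the remaining case, the kernel of the action of $G_Y$ on $Y$ fixes a tripod, so it is finite. Hence $G_Y$ acts on $Y$ with finite arc stabilisers. Choose $g\in G_Y$ with $gx\neq x$. Then $C\cap gCg^{-1}$ lies in $G_Y$ and fixes $[x,gx]$, so it is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be a finite non-empty set such that $G=\langle H,S\rangle$. Let $H$ act acylindrically and non-elementarily on a hyperbolic space $X$, and fix $o\in X$. By Lemma \ref{ultra}, we may assume that $H\subset G\subset H^\omega$. We use the results above with $K=H$ and $o_i=o$. Put
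\[\lambda_i=1+\max_{s\in S}d(o,s_io).\]

\textbf{First case.} Suppose that $\lim_\omega\lambda_i$ is finite. Then $\lim_\omega d(o,g_io)$ is finite for all $g\in H\cup S$, hence for all $g\in G$. By Lemma \ref{unscaled}, $G$ acts acylindrically on $X_\omega(o)$. This space contains an $H$-equivariant isometric copy of $X$, so the orbits are unbounded. As $G$ is not virtually cyclic, it is acylindrically hyperbolic.

\smallskip

\textbf{Second case.} Suppose that $\lim_\omega\lambda_i=\infty$. Then $G$ acts on the real tree $T$. The base point, still denoted by $o$, is fixed by $H$ and is moved by some element of $S$. By Lemma \ref{stab}(1), the group $H$ fixes no arc, so $o$ is its only fixed point. Hence $G$ has no fixed point. Let $T_0$ be its minimal subtree.

We claim that $o\in T_0$. Suppose not, and pick $q\in T_0$. For $h\in H$, the segment $[q,hq]$ lies in $T_0$ and so avoids $o$. Thus $[o,q]$ and $[o,hq]$ share an initial arc, which is fixed by $h$. Any two elements of $H$ then fix a common arc, and $H$ satisfies a law by Lemma \ref{stab}(1). This contradiction proves the claim.

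Proposition \ref{tree} therefore applies. Since $G$ contains $H$, it satisfies no law, so it is acylindrically hyperbolic.
\end{proof}

We return to the general setting of this section. We call the subgroup $G\subset K^\omega$ \emph{bounded} if there is a family $o=(o_i)$ such that $\sup_{g\in G}\lim_\omega d(o_i,g_io_i)$ is finite.

\begin{prop}\label{tri}
Every finitely generated subgroup $G$ of $K^\omega$ is bounded, or satisfies a law, or is acylindrically hyperbolic.
\end{prop}

\begin{proof}
Let $S$ be a finite non-empty generating set of $G$, and put
\[\lambda_i=1+\inf_{x\in X}\max_{s\in S}d(x,s_ix).\]
Choose $o_i\in X$ with $d(o_i,s_io_i)\leq\lambda_i$ for all $s\in S$. If $\lim_\omega\lambda_i$ is finite, then $G$ acts acylindrically on $X_\omega(o)$ by Lemma \ref{unscaled}. So it is bounded, virtually cyclic or acylindrically hyperbolic. Otherwise $G$ acts on $T$, and every point of $T$ is moved by at least $1$ by some element of $S$. We conclude by applying Proposition \ref{tree} to the minimal subtree.
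\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
By Lemma \ref{ultra}, there is an embedding of $G$ into an ultrapower of $H$ that sends $g$ to $h$. Let $c>0$ be the stable translation length of $h$. Then $h^n$ moves every point by at least $cn$, so the image of $G$ is not bounded. Apply Proposition \ref{tri}.
\end{proof}

\section{Applications}\label{applications}

\subsection{Strongly co-Hopfian groups}

Following \cite{OH11}, a group $H$ is \emph{strongly co-Hopfian} if it has a finite set $F$ of non-trivial elements such that every endomorphism that kills no element of $F$ is an automorphism. The groups listed in Corollary \ref{cohopf} are finitely presented, acylindrically hyperbolic and strongly co-Hopfian (see \cite[Sections 1 and 4]{And20}). So the corollary follows from Theorem \ref{main} and the next lemma, which appears in \cite{And20} under additional finiteness hypotheses.

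\begin{lemme}
Let $H$ be finitely presented and strongly co-Hopfian. Every group $G$ that is existentially equivalent to $H$ contains an existentially closed copy of $H$.
\end{lemme}

\begin{proof}
The existence of a morphism from $H$ that kills no element of $F$ is expressed by an existential sentence. Hence there is such a morphism $\psi:H\rightarrow G$. By Lemma \ref{ultra}, there is an embedding $j:G\rightarrow H^\omega$. As $H$ is finitely presented, $j\circ\psi$ is represented by a family of endomorphisms $\varphi_i$ of $H$. Almost surely, $\varphi_i$ kills no element of $F$ and so is an automorphism. After composing $j$ with the automorphism $(\varphi_i^{-1})$ of $H^\omega$, we may assume that $j\circ\psi$ is the diagonal embedding. Then $\psi$ is injective, and $\psi(H)$ is existentially closed in $G$ by Lemma \ref{ultra}.
\end{proof}

\subsection{Relative hyperbolicity and acylindrical splittings}

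We now identify the bounded subgroups in two situations. For relatively hyperbolic groups, a similar analysis is used in \cite{GH19} to study equational Noetherianity.

\begin{lemme}\label{built}
Let $K$ be built from $P_1,\ldots,P_k$, and let $G$ be a finitely generated subgroup of $K^\omega$. Then $G$ satisfies a law, or is acylindrically hyperbolic, or embeds in $P_j^\omega$ for some $j$.
\end{lemme}

\begin{proof}
Let $X$ be the Bass--Serre tree or the coned-off Cayley graph, according to the case. It is a hyperbolic graph with finitely many orbits of vertices and of edges, and the infinite vertex stabilisers are conjugates of the $P_j$. The action is acylindrical; in the relatively hyperbolic case, this follows from \cite[Proposition 5.2]{Osi16}.

By Proposition \ref{tri}, we may assume that $G$ is infinite and has bounded orbits in the connected graph $X_\omega(o)$, for some $o$. It suffices to show that $G$ fixes a vertex $v=(v_i)$. Indeed, almost all $v_i$ then lie in one $K$-orbit, so $G$ is conjugate in $K^\omega$ into the ultrapower of a vertex stabiliser, and this stabiliser must be infinite.

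If $X$ is the Bass--Serre tree, then $X_\omega(o)$ is a simplicial tree on which $G$ acts without inversion. A bounded action then fixes a vertex.

If $X$ is the coned-off Cayley graph, then its edge stabilisers are finite and it is \emph{fine}: each edge lies in finitely many circuits of any given length \cite{Bow12,Hru10}. These bounds are uniform, since there are finitely many orbits of edges. So $X_\omega(o)$ is fine, and $G$ acts on it with finite edge stabilisers. In a fine graph, two vertices are joined by only finitely many embedded paths of any given length \cite[Proposition 2.1]{Bow12}. Hence two distinct vertices have finite common stabiliser in $G$. As $G$ is infinite, a finite orbit of vertices is a single vertex.

Let $O$ be an orbit of vertices whose diameter $D$ is minimal, and suppose that $O$ is infinite. Take a spanning tree made of geodesics issuing from a point of $O$. The subtree spanned by $O$ is infinite and has depth at most $D$, so it has a vertex $v$ of infinite degree. Thus there are vertices $y_1,y_2,\ldots$ of $O\setminus\{v\}$, and embedded paths of length at most $D$ from $v$ to $y_n$ whose first edges are pairwise distinct. For every vertex $z$, we have
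\begin{equation}\label{through}
d(z,v)<d(z,y_n)\quad\text{for all but finitely many } n.
\end{equation}
Indeed, if this inequality fails for $n$, then a geodesic from $y_n$ to $z$ avoids $v$. This gives an embedded path from $v$ to $z$, of length at most $D+d(z,v)$, with the same first edge as the $n$-th path. By fineness, this happens for finitely many $n$ only.

Taking $z\in O$ in \eqref{through} shows that $v$ is at distance less than $D$ from every point of $O$. By invariance, the same holds for $gv$, for every $g\in G$. Taking $z=gv$ in \eqref{through} now gives $d(gv,v)<D$. This contradicts the minimality of $D$. So $O$ is finite, and $G$ fixes a vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}]
Let $G$ be finitely generated and existentially equivalent to $H$. Then $G$ satisfies no law, and it embeds in an ultrapower of $H$ by Lemma \ref{ultra}. If $G$ is not acylindrically hyperbolic, it embeds in an ultrapower of some $P_j$ by Lemma \ref{built}. Every existential sentence true in $H$ is then true in $G$, hence in $P_j$. The converse holds because $P_j\subset H$. So $P_j$ is existentially equivalent to $H$, contrary to the hypothesis.
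\end{proof}

\subsection{Proof of Theorem \ref{invariance}}

Let $\mathcal{F}$ be a family of groups. We write $G\preceq\mathcal{F}$ if there is a morphism with finite kernel from $G$ to an ultraproduct of members of $\mathcal{F}$. A single group is regarded as a family with one member. If $G\preceq H$ and $H\preceq\mathcal{F}$, then $G\preceq\mathcal{F}$. Indeed, a morphism $H\rightarrow U$ with finite kernel induces a morphism $H^\omega\rightarrow U^\omega$ with the same kernel, and an ultrapower of an ultraproduct is again an ultraproduct.

\begin{de}
A pair of groups $(G,H)$ is \emph{linked} if $G$ is finitely generated, $H$ is acylindrically hyperbolic, and $G\preceq H\preceq G$. A family $\mathcal{F}$ is \emph{tame} if, for every linked pair $(G,H)$ with $G\preceq\mathcal{F}$, the group $G$ is acylindrically hyperbolic.
\end{de}

For a linked pair, the conditions $G\preceq\mathcal{F}$ and $H\preceq\mathcal{F}$ are equivalent. Moreover $G$ satisfies no law, since $H$ satisfies none, and the same goes for the quotients of $G$ by finite normal subgroups. In particular, groups that satisfy a law are vacuously tame.

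By Lemma \ref{ultra}, the groups of Theorem \ref{invariance} form a linked pair, and $G\preceq K$ for some $K\in\mathcal{C}$. It is therefore enough to show that every group of $\mathcal{C}$ is tame. The next three lemmas treat the three clauses of Definition \ref{class}.

\begin{lemme}\label{tame1}
Let $K\rightarrow Q_1\times\cdots\times Q_k$ be a morphism whose kernel satisfies a law. If every $Q_j$ is tame, then $K$ is tame.
\end{lemme}

\begin{proof}
Let $(G,H)$ be linked, with $G\preceq K$. There is a morphism $H\rightarrow K^\omega$ with finite kernel. The kernel of its composition with $K^\omega\rightarrow Q_1^\omega\times\cdots\times Q_k^\omega$ satisfies a law. By Lemma \ref{product}, $H\preceq Q_j$ for some $j$. Hence $G\preceq Q_j$, and $G$ is acylindrically hyperbolic.
\end{proof}

\begin{lemme}\label{tame2}
A group $K$ built from tame groups $P_1,\ldots,P_k$ is tame. In particular, hyperbolic groups are tame.
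\end{lemme}

\begin{proof}
Let $(G,H)$ be linked, and let $G\rightarrow K^\omega$ have finite kernel. Its image satisfies no law. By Lemma \ref{built}, either this image is acylindrically hyperbolic or $G\preceq P_j$ for some $j$. In both cases $G$ is acylindrically hyperbolic.
\end{proof}

For a surface $\Sigma$ of genus $g$ with $p$ punctures, put $\xi(\Sigma)=3g-3+p$. If $\xi(\Sigma)\leq 1$, then $\Mod(\Sigma)$ is finite or virtually free. If $\xi(\Sigma)\geq 2$, we use the following facts.
\begin{itemize}
\item The group $\Mod(\Sigma)$ acts acylindrically on the curve graph \cite{Bow08}. This graph is hyperbolic, and the stable translation lengths of pseudo-Anosov elements have a positive lower bound \cite{MM99}.
\item There is a constant $L(\Sigma)$ such that, if a subgroup $\langle S\rangle$ contains a pseudo-Anosov element, then it contains one of length at most $L(\Sigma)$ with respect to $S$ \cite{Man13}.
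\item Finite subgroups have bounded order. An infinite subgroup with no pseudo-Anosov element preserves a non-empty multicurve \cite{Iva92}.
\end{itemize}

\begin{lemme}\label{tame3}
For every surface $\Sigma$, the group $\Mod(\Sigma)[3]$ is tame.
\end{lemme}

\begin{proof}
Let $\mathcal{P}(\Sigma)$ be the family of subgroups $P\subset\Mod(\Sigma)$ with the following property: if an element of $P$ preserves a multicurve, then it preserves each component of the complement. This family is closed under subgroups and conjugation, and it contains $\Mod(\Sigma)[3]$ by \cite[Theorem 1.2]{Iva92}. We prove that $\mathcal{P}(\Sigma)$ is tame, by induction on $\xi(\Sigma)$. For $\xi(\Sigma)\leq 1$, this follows from Lemma \ref{tame2}.

Suppose that $\xi(\Sigma)\geq 2$. Let $(G,H)$ be linked, and let $f:G\rightarrow U=\prod_\omega P_i$ be a morphism with finite kernel, where $P_i\in\mathcal{P}(\Sigma)$. Let $S$ be a finite generating set of $G$, and write $f(s)=(s_i)$ for $s\in S$. We may assume that $P_i$ is generated by the elements $s_i$. Since $G$ is infinite, $P_i$ is almost surely infinite.

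Suppose that $P_i$ almost surely contains a pseudo-Anosov element. There are finitely many words of length at most $L(\Sigma)$ in $S$, so there is $w\in G$ such that almost all coordinates of $f(w)$ are pseudo-Anosov. By the lower bound on translation lengths, $f(G)$ is not bounded for the action on the curve graph. By Proposition \ref{tri}, the group $f(G)$ is acylindrically hyperbolic, and hence so is $G$.

Otherwise, $P_i$ almost surely preserves a non-empty multicurve. There are finitely many orbits of multicurves. After conjugating the $P_i$, we may therefore assume that this multicurve $\mu$ does not depend on $i$. Let $\Sigma_1,\ldots,\Sigma_k$ be the components of $\Sigma\setminus\mu$; they satisfy $\xi(\Sigma_j)<\xi(\Sigma)$. Restriction defines a morphism
\[P_i\rightarrow\Mod(\Sigma_1)\times\cdots\times\Mod(\Sigma_k).\]
Its kernel consists of multitwists along $\mu$, so it is abelian. The image $P_{i,j}$ of $P_i$ in $\Mod(\Sigma_j)$ belongs to $\mathcal{P}(\Sigma_j)$. Indeed, if the restriction of an element of $P_i$ preserves a multicurve $\mu'\subset\Sigma_j$, then this element preserves $\mu\cup\mu'$, and hence each component of $\Sigma_j\setminus\mu'$.

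Put $U_j=\prod_\omega P_{i,j}$. We have obtained a morphism $U\rightarrow U_1\times\cdots\times U_k$ with abelian kernel. Each $U_j$ is tame, because $U_j\preceq\mathcal{P}(\Sigma_j)$ and $\mathcal{P}(\Sigma_j)$ is tame by induction. So $U$ is tame by Lemma \ref{tame1}. As $G\preceq U$, the group $G$ is acylindrically hyperbolic.
\end{proof}

This completes the proof of Theorem \ref{invariance}. It remains to justify the examples given in the introduction.

\begin{lemme}
The class $\mathcal{C}$ contains the finitely generated right-angled Artin groups and the fundamental groups of compact orientable $3$-manifolds.
\end{lemme}

\begin{proof}
Given a right-angled Artin group $A$, there are Dehn twists on some surface $\Sigma$ whose $n$-th powers generate a copy of $A$ for all large $n$ \cite{Kob12}. If $3$ divides $n$, this copy lies in $\Mod(\Sigma)[3]$.

A compact orientable $3$-manifold with boundary is a retract of its double. Since $\mathcal{C}$ is closed under subgroups and free products, it is enough to treat a closed orientable prime manifold $M$. The fundamental group of a compact Seifert fibred manifold maps with cyclic kernel onto a hyperbolic or virtually abelian group, so it lies in $\mathcal{C}$. That of a finite-volume hyperbolic manifold is hyperbolic relative to virtually abelian subgroups, so it lies in $\mathcal{C}$ too. Suppose that $M$ is of neither kind and that $\pi_1(M)$ is not virtually solvable. By geometrisation, the JSJ decomposition of $M$ has pieces of these two kinds, and the corresponding splitting is acylindrical by \cite[Lemma 2.4]{WZ10} (see also \cite[Section 5]{MO15}).
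\end{proof}

\begin{rque}
One can enlarge $\mathcal{C}$ by also allowing finite-index overgroups, which brings in all virtually special groups and all subgroups of mapping class groups. The conclusion of Theorem \ref{invariance} then becomes that $G$ has an acylindrically hyperbolic subgroup of finite index. To see this, let the morphism in the definition of $\preceq$ be defined only on a finite-index subgroup, and weaken the conclusion in the definition of tameness accordingly. The three lemmas above keep their proofs, because finite generation, acylindrical hyperbolicity and the absence of laws all pass to finite-index subgroups.
\end{rque}

\section{Counter-examples}\label{counter}

\subsection{Countably many generators}

Let $H$ be any countable acylindrically hyperbolic group. We construct a countable elementary extension of $H$ that is not acylindrically hyperbolic. The argument is the one given for $F_2$ in \cite[Section 5]{And20}, where it is attributed to Osin.

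Let $\omega$ be a non-principal ultrafilter on $\mathbb{N}$. If $g=(g_i)\in H^\omega$ has infinite order, then the abelian group $\prod_\omega\langle g_i\rangle$ is infinite, hence uncountable. So $\langle g\rangle$ has infinite index in its centraliser. By the L\"owenheim--Skolem theorem, there is a chain $H=G_0\subset G_1\subset\cdots$ of countable elementary subgroups of $H^\omega$ such that, for each $g\in G_n$ of infinite order, $\langle g\rangle$ has infinite index in its centraliser in $G_{n+1}$. The union of this chain is a countable elementary extension of $H$. It is not acylindrically hyperbolic, because a loxodromic element of an acylindrical action generates a finite-index subgroup of its centraliser \cite[Lemma 6.5 and Corollary 6.6]{DGO17}.

\subsection{Existential equivalence outside $\mathcal{C}$}

The introduction of \cite{And20} proposes $F_2\times\Z$ and $(F_2\times\Z)\ast\Z$ as existentially equivalent groups of which only one is acylindrically hyperbolic. This would contradict Theorem \ref{invariance}, but these two groups are not existentially equivalent. The sentence
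\[\exists a\,\exists b\,\exists z\,\exists t\quad [a,b]\neq 1\ \wedge\ [z,a]=1\ \wedge\ [z,b]=1\ \wedge\ [z,t]\neq 1\]
holds in the free product. It fails in $F_2\times\Z$, where an element that commutes with two non-commuting elements is central.

The assertion that this example was meant to illustrate is nevertheless true. Thompson's group $V$ is finitely presented, infinite and simple \cite{CFP96}, so it is not acylindrically hyperbolic \cite[Section 8]{DGO17}. It acts faithfully and highly transitively on the dyadic rationals of $[0,1)$. By \cite[Theorem 5.9]{HO16}, it therefore satisfies no non-trivial mixed identity, and so it is existentially closed in $V\ast\Z$ by \cite[Proposition 5.3]{HO16}. The group $V\ast\Z$ is acylindrically hyperbolic. Thus, even for finitely presented groups, the converse of Theorem \ref{main} is false, and neither the hypothesis on $\mathcal{C}$ in Theorem \ref{invariance} nor the hypothesis on the $P_j$ in Theorem \ref{relative} can be omitted.

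\end{document}
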